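# A near-quadratic lower bound for monotone evaluation of the well-founded semantics and Büchi games

Claude

*Autonomous unpublished manuscript*

**Abstract.** The founded semantics of a ground logic program can be computed in linear time, whereas the known algorithms for the well-founded semantics take essentially quadratic time. We prove unconditionally that rewriting the program cannot close this gap. For every ε > 0 there are programs of size m, with three-valued inputs, whose well-founded semantics costs m^{2−ε} to reproduce by any fixed sequence of propagation and unfounded-set computations on any program. The exponent is optimal. The result follows from an m^{2−ε} lower bound for solving Büchi games with monotone circuits that may use arbitrarily many non-nested least and greatest fixed points.

## 1. Introduction

Liu and Stoller [1] compute their *founded semantics* in linear time. To recover the well-founded semantics (WFS) [2], they add *closed* predicates. These require an outer loop that repeatedly removes unfounded sets, which makes the running time quadratic. They report finding no natural example that needs this quadratic iteration, and say that even contrived examples were hard to find.

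Is the quadratic cost inherent? A program on which one algorithm is slow does not answer this, since an equivalent program might be fast. We prove a lower bound that survives every rewriting.

### 1.1 Results

**Programs.** A *program* is a finite ground normal logic program. Its size is its number of atom occurrences. Some atoms are *outputs*. Others are *inputs*, and occur in no head. An input a is made true, false or undefined by adding the fact a, nothing, or the rule a ← ¬a, respectively.

Start from the input values, with all other atoms undefined. For a set H of non-input atoms, there are two standard linear-time operations.

- **Propagate(H).** Until nothing changes, make an atom of H true if one of its rules has a true body, and false if all its rules have false bodies.
- **Unfound(H).** Make false the greatest U ⊆ H such that every rule with head in U has a false body or a positive body atom in U.

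Each operation costs |H| plus the size of the rules with head in H. A *schedule* is a finite sequence of operations that does not depend on the input values. Its cost is the sum of their costs.

**Theorem 1.** For every ε > 0 and all large m, there is an explicit program P of size at most m with the following property. Suppose that a schedule for some program Q produces, on every input, the well-founded values of P's outputs. Then the schedule costs at least m^{2−ε}. In particular:

- (a) Every program that reproduces these values under founded semantics without closed predicates, or under Fitting semantics, has size at least m^{2−ε}.
- (b) Every locally stratified program that reproduces them under WFS has size at least m^{2−ε}.
- (c) If Q always reproduces them within R rounds of Propagate and Unfound on all its atoms, then R·|Q| ≥ m^{2−ε}.

Conversely, every program with n atoms and size m has a schedule of cost O(nm), and a translation as in (a) of size O(nm). So the worst-case cost of eliminating closed predicates is m^{2−o(1)}.

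**Circuits.** A *stratified monotone circuit* has AND and OR gates of fan-in at most two, including constants, divided into an ordered list of *blocks*. A gate may read input variables and gates of its own or earlier blocks. Each block is labelled μ or ν, and takes the least or greatest solution of its equations, respectively. We count the variables as gates of an initial μ-block. Every gate computes a monotone function.

**Games.** An *arena* is a digraph whose vertices are divided between Alice and Bob, with some vertices *marked*. The owner of the current vertex chooses the next edge, and a player who cannot move loses. Bob wins an infinite play exactly when it visits marked vertices infinitely often. This is a Büchi game.

Give each edge e a variable ξ_e. An edge leaving an Alice vertex is present when ξ_e = 1. An edge leaving a Bob vertex is present when ξ_e = 0. Alice's winning region is then a monotone function of ξ, with one output per vertex.

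**Theorem 2.** For every ε > 0 and all large m, there is an explicit arena with at most m vertices and edges such that every stratified monotone circuit computing Alice's winning region has at least m^{2−ε} gates.

One greatest fixed point nested inside one least fixed point computes this function in size O(m). Removing that single alternation therefore costs almost a full factor of m.

**Corollary 3.** Some multi-output functions are computed by one μ-block of size m but need acyclic monotone circuits of size m^{2−ε}. Also, Theorem 1(a) holds for a program P without negation.

### 1.2 Previous results

The alternating fixpoint [3] computes WFS in time O(nm). Faster algorithms are known for restricted classes of programs [4, 5]. Büchi games with n vertices can be solved in time O(n²) [6], and in time O(n²/log n) for bounded degree [7].

The closest lower bounds I know concern different models.

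- Kupferman and Vardi [8] translate alternating Büchi automata to weak ones with O(n²) states. The best lower bound is Ω(n log n); see [9].
- Parys [10] proves that evaluating one fixed-point alternation takes Ω(n²/log n) queries to a black-box operator. This does not cover methods that inspect or rewrite the operator.
- Conditional lower bounds are known for conjunctions of many Büchi objectives [11].
- Cyclic monotone circuits have a quadratic acyclic simulation. The fusion method measures cyclic complexity, so it does not separate the two [12].
- Recent monotone lower bounds obtained from Steiner shortcuts [13] concern reachability in a fixed graph, which has linear size in our model.

To my knowledge, no lower bound m^{1+δ} with δ > 0 was known for any statement in Section 1.1.

**Scope.** These are not time lower bounds for unrestricted algorithms, and whether such an algorithm can be truly subquadratic remains open. The proof uses undefined inputs and many outputs. It does not settle the question about automaton states in [8].

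### 1.3 Method

We construct inputs won by Alice and inputs won by Bob, each containing a hidden counter. Following Karchmer and Wigderson [14], we trace backwards through the circuit towards a variable on which two such inputs differ.

We repeatedly change one input to move the disagreement away from the trace. In a μ-block we keep Alice's input and change Bob's. In a ν-block we do the reverse. The unchanged input prevents the trace from cycling, while each change uses up part of a counter. A small circuit cannot exhaust the counters, so the trace never ends, which is a contradiction.

The proof borrows sunflower plucking from Razborov [15], its combination with Janson's inequality from Rossman [16], pointers and tables from lifting theorems [17, 18], and uniquely intersecting sets from communication complexity, as in [19]. We use three standard theorems.

- **Sunflower lemma [20].** Among more than k!·b^k sets of the same size, at most k, there are b sets all of whose pairwise intersections are equal.
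- **Brégman's inequality [21].** A square 0/1 matrix with row sums a_i has permanent at most ∏φ(a_i), where φ(a) = (a!)^{1/a} and φ(0) = 0.
- **Janson's inequality [22, Theorem 2.14].** Choose elements independently, and let E_a be the event that all of a nonempty set S_a is chosen. Put M = ΣPr[E_a]. Put Δ = ΣPr[E_a ∧ E_b], summed over ordered pairs with S_a ∩ S_b ≠ ∅, including a = b. Then Pr[no E_a occurs] ≤ exp(−M²/2Δ).

## 2. The arena

Fix an integer d ≥ 10, and let t be a sufficiently large d-th power. Implicit constants depend only on d. Put

$$K=t^{1/d},\qquad N=t^{d-2}.$$

**Skeleton.** The *skeleton* has two nodes h and h′, joined by three internally disjoint directed paths of 10d³ arcs each. The path L runs from h′ to h. The paths S and C run from h to h′.

Choose four *checkpoint* arcs: c_L on L, c_S on S, and c₁ followed by c₂ on C. The *zone* of a checkpoint consists of that arc, the 2d³ arcs on either side, and their nodes. Place the checkpoints so that the zones are disjoint and avoid the first two arcs and the last arc of every path.

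The checkpoints c₁ and c₂ and their zones belong to Alice. The other two belong to Bob. Write c̄ for the other checkpoint of the player to whom c belongs.

**Positions and sites.** Give each node d *data positions* and each arc three *control positions*. Let k = O(1) be the total number of positions. Assign distinct primes p_i ∈ (t, 2t) to the positions.

A *site* is a set of positions of one of two kinds.

- The site of a node v consists of its d positions.
- For an arc e = (v,w) and 0 ≤ j ≤ d, the site (e,j) consists of the controls of e, the first j positions of w, and the last d − j positions of v. We say that it lies *on* e.

For each arc, link its sites in the order

$$v\to(e,0)\to(e,1)\to\dots\to(e,d)\to w.$$

Bob owns h, the inner nodes of C, and the sites on arcs of C. Alice owns all other sites. Thus a link leaving a player's site never introduces a position from that player's zones.

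**Vertices and edges.** For each player, let q_i = Kp_i if position i lies in one of that player's zones, and q_i = p_i otherwise. Write q_i^A and q_i^B when the player matters. Let Ω_i be a set of q_i^A + q_i^B − 1 *pointers*.

An arena vertex is a pair (σ,w), where σ is a site and w ∈ ∏_{i∈σ}Ω_i. Its owner is the owner of σ. There is an edge (σ,w) → (σ′,w′) when σ → σ′ is a link and w, w′ agree on σ ∩ σ′. Mark the vertices at the first site on the first arc of C.

Two linked sites contain at most d + 4 positions in total. The arena therefore has size

$$O\big((Kt)^{d+4}\big)=O(t^{d+6}).$$

We show that its winning region needs more than t^{2d−6} gates. Since (2d−6)/(d+6) tends to 2, Theorem 2 follows by taking d large and then t as large as m permits.

## 3. Two families of inputs

### 3.1 Encoding a counter

A *state* is an integer in [0,N). The set of *steps* is

$$D=\{1\}\cup\{2at^j:0\le a<t,\ 0\le j\le d-4\}.$$

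A *label* of a node is a state u. Its *codeword* has the value u mod p_i at each position i of the node.

A label of an arc e is a pair (u,δ), where δ ∈ D and both u and u + δ are states. It assigns u to the tail positions, u + δ to the head positions, and u + β_e(δ) to the controls, each reduced modulo p_i. This defines a codeword at each site on e. The offsets β_e come from the following lemma.

**Lemma 4.** The integers β_e(δ) can be chosen so that, at every site, the codewords of distinct labels differ in at least two positions.

*Proof.* Any d − 1 of the primes have product greater than 2N. This settles node labels, and arc labels with the same step.

Suppose that (u,δ) and (u′,δ′), with δ ≠ δ′, have codewords differing in at most one position. They then agree on some d − 1 data positions and on two controls i and j. The data congruences leave at most one possible value of u − u′ in (−N,N). The controls then force β_e(δ) − β_e(δ′) into one residue class modulo p_i p_j.

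Choose the β_e(δ) one at a time, modulo the product of the three control primes. There are O(t) earlier steps δ′, and O(1) choices of site and positions. Each combination excludes at most a t^{−2} fraction of the candidates, so a candidate remains. ∎

Consequently, **if all values at a site but one are fixed, at most one choice of the last value gives a codeword.** In particular, whatever the data at the ends of an arc, its controls can be set so that no site on it carries a codeword. Call such an arc *broken*.

### 3.2 Templates

Each player *allows* the following labels.

| Place | Alice | Bob |
|---|---|---|
| Inner nodes of C | all states | odd states |
| Other nodes | all states | all states |
| First arc of S | δ = 0 | u even, δ = 0 |
| Second arc of S | δ = 0 | δ = 2 |
| Other arcs of S, and arcs of L | δ = 0 | all labels |
| Second arc of C | δ = 2 | u odd, δ = 0 |
| Other arcs of C | all labels | u odd, δ = 0 |

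A player's *template* is a digraph whose vertices are sites with allowed labels. Each allowed label (u,δ) of an arc (v,w) gives a path from (v,u), through the sites on that arc, to (w,u+δ).

Two facts follow from the table.

- In a player's template, each vertex owned by that player has exactly one successor. At h, Bob takes S from even states and C from odd states.
- States never decrease along a path. An infinite path in Alice's template therefore traverses C only finitely often. An infinite path in Bob's template traverses S only finitely often, and hence traverses C infinitely often.

### 3.3 Tables

For each position i, choose *supports* Σ_i^A and Σ_i^B, of sizes q_i^A and q_i^B, with union Ω_i. They meet in a single pointer z_i. Choose these pairs uniformly and independently. Then **conditioned on either player's supports, z = (z_i) is uniform on the product of those supports.**

A *table* for a player is a tuple x of maps x_i: Σ_i → ℤ/p_i, each having fibres of equal size. It acts on pointer tuples coordinatewise.

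An arena vertex (σ,w) is *live* for x if w lies in the supports and x(w) is the codeword of a label that the player allows. An edge is *licensed* if both ends are live and their labels are joined by an edge of the template.

A live vertex owned by the player has exactly one licensed outgoing edge. Indeed, its template successor is unique, and x_i is a bijection at every newly introduced position.

A table defines a subgraph of the arena as follows.

- At live vertices, keep exactly the licensed outgoing edges.
- At the player's other vertices, keep no outgoing edges.
- At the opponent's other vertices, keep all outgoing edges.

Write A(x) for the resulting assignment to ξ when x is Alice's table, and B(y) when y is Bob's. By Section 3.2, **Alice wins from every x-live vertex in A(x), and Bob wins from every y-live vertex in B(y).**

A *conflict* is a variable that is 1 in A(x) and 0 in B(y). At a vertex that is not x-live, all outgoing variables are 0 in A(x). At a vertex that is not y-live, they are all 1 in B(y). So a conflict leaves a vertex that is live for both tables. Such a vertex must have the form (σ, z|σ).

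When z is fixed, we identify the site σ with the vertex (σ, z|σ).

### 3.4 Configurations

A *configuration* assigns values to all positions so that:

- each node v carries the codeword of a state u(v);
- exactly one arc is broken;
- every other arc (v,w) carries the label (u(v), u(w) − u(v)).

Its *height* is its largest state. It has *type c* if the broken arc lies in the zone of c, before c, and the corresponding condition below holds.

- **Types c₁ and c₂.** Alice allows the labels of all unbroken arcs.
- **Type c_L.** All nodes of C, including h and h′, have even states. Bob allows the labels of all unbroken arcs of L and S.
- **Type c_S.** The state at h is odd. Bob allows the labels of all unbroken arcs except the first arc of S.

**Lemma 5.** Suppose that x(z) has one of Alice's types and y(z) has one of Bob's. Then every conflict leaves the tail node of one of the two broken arcs.

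*Proof.* Let σ be live for both tables and not such a tail. We claim that some edge from σ to a next site is licensed by both.

If σ lies on an arc, both players allow their labels of that arc, and the claim follows. If σ is a node other than h, its outgoing arc is unbroken and allowed by both. Here we use that an inner node of C is live for Bob only in type c_S. At h, take the first arc of S in type c_L, and the first arc of C in type c_S.

The edge found is the unique edge licensed by the owner of σ. If Alice owns σ, its variable is the only one at σ that equals 1 in A(x), and it also equals 1 in B(y). If Bob owns σ, it is the only one that equals 0 in B(y), and it also equals 0 in A(x). ∎

## 4. Moving the broken arc

Fix a checkpoint c and the supports of its player. For 0 ≤ j ≤ 2d², let I_j be the set of positions on the segment consisting of c and the jd arcs on either side, including their nodes. For a set J of positions, write p_J = ∏_{i∈J}p_i and q_J = ∏_{i∈J}q_i.

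**Lemma 6.** Let 0 ≤ j < 2d² and 1 ≤ r ≤ d − 4. Let τ be a configuration of type c̄ and height θ ≤ N/2. There are configurations τ^U, for 0 ≤ U < t^{r+1}, such that:

1. Each has type c, has height at most θ + 3t^{r+1}, and agrees with τ on I_j.
2. For uniform U and any set J of at most r positions outside I_{j+1}, each assignment to J has probability between 1/(2p_J) and 2/p_J.

*Proof.* Keep the segment I_j. Its arcs are unbroken and allowed, because τ has type c̄.

Write U in base t, with digits a₀,…,a_r. On the d arcs following the segment, use the steps 2a₀, 2a₁t, …, 2a_r t^r, then one step 0 or 1, and then steps 0. The state reached is u = 2U + constant. Choose the extra step so that u is even if c = c_L, and odd if c = c_S. Otherwise take it to be 0.

Continue forwards through the rest of the skeleton, stopping at the arc that enters the kept segment. Break that arc. Use step 0 throughout, except for step 2 on:

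- the second arc of C, if c is c₁ or c₂;
- the second arc of S, if c = c_S;
- the second arcs of both S and C, if c = c_L.

In each case the two arcs entering h′ give it the same state, and the result has type c. Its height is at most θ + 2t^{r+1} + 1 < N.

Every value outside I_{j+1} has the form (2U + constant) mod p_i. The primes are odd and p_J ≤ (2t)^r ≤ t^{r+1}/2, so part 2 follows from the Chinese remainder theorem. ∎

The next lemma shows that almost every table realizes such a change within any sufficiently dense family of pointer tuples. Put γ = 1/(4k).

**Lemma 7.** Let 1 ≤ r ≤ d − 4. Let 𝒫 ⊆ ∏Σ_i consist of tuples with a common restriction to I₀, and suppose it contains at least a t^{1−r} fraction of all tuples with that restriction. Then there is a nonempty 𝒫′ ⊆ 𝒫 for which all but an exp(−Ω(t^γ)) fraction of tables x have the following property:

> If x(w*) has type c̄ and height θ ≤ N/2 for some w* ∈ 𝒫′, then x(w) has type c and height at most θ + 3t^{r+1} for some w ∈ 𝒫′.

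*Proof.* **Step 1: find a well-spread subfamily.** Start with 𝒫′ = 𝒫 and j = 0. The members of 𝒫′ will always agree on I_j. Let ρ be their density among all tuples with that restriction. Run the following procedure.

1. While some position is nonconstant on 𝒫′ but has a pointer occurring in at least a t^{−γ} fraction of the members, keep only those members.
2. Put T = I_{j+1} ∖ I_j. If some restriction to T occurs in at least a √K/q_T fraction of the members, keep only those members, increase j, and return to 1. Otherwise stop.

Instruction 1 fixes each position at most once. Over the whole procedure, it therefore reduces ρ by a factor of at most t^{γk} = t^{1/4}. Each increase of j multiplies ρ by at least √K. Hence

$$1\ge\rho\ge t^{-r+3/4}K^{j/2}.$$

In particular j < 2d² throughout, so the procedure is well defined and stops.

Let R be the set of positions outside I_j that are constant on the final family. Let F be the remaining positions outside I_j. Since ρ ≤ t^{−|R|}, we have |R| < r.

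Let π(J) be the largest fraction of members that share a restriction to J. Then

$$\begin{aligned}
\pi(J)&\le t^{-\gamma}&&(\emptyset\ne J\subseteq F),&&(1)\\
\pi(J)&\le \sqrt K/q_J&&(J\subseteq T),&&(2)\\
\pi(J)&\le \frac1{\rho\,q_Rq_J}\le \frac{t^{\,r-|R|-3/4}}{q_J}&&(J\subseteq F).&&(3)
\end{aligned}$$

The first bound is the stopping condition of instruction 1. The second follows from that of instruction 2, by summing over extensions from J to T. The third follows by counting tuples. By (2), no position of T is constant, so T ⊆ F.

**Step 2: bound overlaps.** Fix a configuration τ as in Lemma 6, and an assignment α of values to R. Condition the uniform U on τ^U|R = α. This event has positive probability by Lemma 6. Let λ(J) be the largest conditional probability of an assignment to J. Lemma 6 gives

$$\lambda(J)\le 4/p_J\qquad\text{if }J\subseteq F\setminus T\text{ and }|J|\le r-|R|.$$

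We claim that

$$\pi(J)\,\lambda(J)\,p_J\le4t^{-\gamma}\qquad(\emptyset\ne J\subseteq F).\tag{4}$$

Both π and λ are nonincreasing in J. There are three cases.

- If |J∖T| ≤ r − |R| and J ∩ T = ∅, use (1).
- If |J∖T| ≤ r − |R| and J ∩ T ≠ ∅, apply (2) to J ∩ T and the bound on λ to J∖T. Since q_i = Kp_i on T, the product is at most 4/√K.
- If |J∖T| > r − |R|, then λ(J) ≤ 4t^{|R|−r}. By (3), the product is at most 4t^{−3/4}.

**Step 3: an independent model.** For i ∈ F, select each triple (i, pointer, value) independently with probability 1/(2p_i). For each w ∈ 𝒫′ and each U satisfying the conditioning, consider the event that all triples (i, w_i, τ_i^U) with i ∈ F are selected.

These events have equal probability. Grouping pairs of events by the set J of positions at which their triples coincide, (4) gives

$$\Delta/M^2\le\sum_{\emptyset\ne J\subseteq F}\pi(J)\lambda(J)\,2^{|J|}p_J=O(t^{-\gamma}).$$

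By Janson's inequality, the probability that no event occurs is exp(−Ω(t^γ)).

**Step 4: return to tables.** Replace the independent selections by the graphs of uniformly random maps x_i, one position at a time, as in McDiarmid's coupling [23]. With all other positions fixed, failure means avoiding some set H of pointer–value pairs at position i. In the independent model this has probability (1 − 1/(2p_i))^{|H|}.

Generate x_i from a uniform bijection Σ_i → (ℤ/p_i) × [q_i/p_i]. There are |H|q_i/p_i forbidden entries. The AM–GM inequality gives φ(a−1) ≤ a/2. Together with φ(a)^a = aφ(a−1)^{a−1}, this yields φ(a−1)/φ(a) ≤ 2^{−1/a} for a ≥ 2, and the case a = 1 is trivial.

So each forbidden entry multiplies Brégman's bound, initially q_i!, by at most 2^{−1/q_i}. The probability of avoiding H is therefore at most

$$2^{-|H|/p_i}\le(1-1/(2p_i))^{|H|}.$$

Thus no replacement increases the failure probability.

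Finally, take a union bound over the t^{O(1)} choices of τ and α. For any remaining table x, apply the conclusion with τ = x(w*) and α = x(w*)|R. We obtain w ∈ 𝒫′ and U such that x(w) and τ^U agree on F. They also agree on I_j ∪ R, because w and w* agree there. Hence x(w) = τ^U. ∎

## 5. Cleaning a small circuit

Suppose that a stratified monotone circuit with s ≤ t^{2d−6} gates computes the winning region.

Fix one player and that player's supports. We will discard a few tables and call the others *kept*. For a gate g, let 𝒯_g be the set of kept tables x with g(A(x)) = 1 if the player is Alice, or with g(B(x)) = 0 if the player is Bob.

**Clauses and anchors.** A *clause* of g is a set of vertices (σ, w|σ), all obtained from one tuple w ∈ ∏Σ_i, such that every table in 𝒯_g makes at least one of them live. An *anchor* of g is a vertex that belongs to an inclusion-minimal clause.

**Losses.** Let c be one of the player's checkpoints, and let w ∈ ∏Σ_i. Among the assignments x(w) with x ∈ 𝒯_g, let old(w) be the least height of a configuration of type c̄. Let new(w) be the least height of one of type c. An empty minimum is ∞. Define

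$$\operatorname{loss}_{g,c}(w)=
\begin{cases}
\min\{N,\max\{0,\operatorname{new}(w)-\operatorname{old}(w)\}\}&\text{if }\operatorname{old}(w)\le N/2,\\
0&\text{otherwise.}
\end{cases}$$

**Lemma 8.** The kept tables can be chosen, as a function of the circuit and this player's supports alone, so that:

1. For every w, every assignment of values equals x(w) for some kept x.
2. Every gate has O(1) anchors.
3. For all g, c and 1 ≤ r ≤ d − 4, and uniform w conditioned on any restriction to I₀,
$$\Pr[\operatorname{loss}_{g,c}(w)>3t^{r+1}]<t^{1-r}.$$

*Proof.* Start with all tables, and apply the following two repairs while possible. All fractions refer to the set of all tables.

*Repairing 2.* Suppose that g has more than k!(6k)^k minimal clauses on the same set of sites. View each as its set of position–pointer pairs, and take a sunflower of 6k of them. The vertices that use only pairs from its core form a common proper subset W of these clauses. By minimality, W is not a clause.

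Discard every table for which each of the 6k clauses has a live vertex outside W. To bound their fraction, expose a uniform table on the core and then on one clause at a time. Each vertex outside W uses a pair that occurs in no other clause of the sunflower. By Lemma 4, its conditional probability of being live is at most

$$\frac{q_i/p_i}{q_i-6k}\le\frac2t.$$

The discarded fraction is therefore O(t^{−6k}). Afterwards, W is a clause.

*Repairing 3.* Apply Lemma 7 to the family of tuples with excessive loss, and discard the exceptional tables. Let w* minimize old over 𝒫′ before this deletion.

Every table attaining old(w*) is discarded. Otherwise, some w ∈ 𝒫′ would satisfy

$$\operatorname{new}(w)\le\operatorname{old}(w^*)+3t^{r+1}\le\operatorname{old}(w)+3t^{r+1},$$

contrary to the choice of the family. So old(w*) strictly increases.

*Termination.* As tables are discarded, clauses remain clauses and the values of old never decrease. There are at most t^{2k} pointer tuples, so there are O(sNt^{2k}) ≤ t^{4k} repairs. The total discarded fraction is O(t^{−2k}).

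For any w, a specified value of x(w) occurs in at least a (2t)^{−k} fraction of all tables. Hence property 1 holds at the end. ∎

Apply Lemma 8 to both players. We now fix the supports, and with them z. Let Λ be the sum of loss_{g,c}(z) over all pairs (g,c) for which some site on c is an anchor of g for the player of c.

**Lemma 9.** The supports can be chosen so that:

1. If g = g′ or g reads g′, then any site that is an Alice-anchor of g shares a position with any site that is an Alice-anchor of g′.
2. Λ ≤ N/10.

*Proof.* Condition on the relevant player's supports. That player's anchors and loss functions are then fixed, and z is uniform.

Every site has at least d positions. By Lemma 8(2), a given site is an anchor of a given gate with probability O(t^{−d}). For disjoint sites, these events are independent. So property 1 fails with probability O(st^{−2d}) = o(1).

Whether (g,c) contributes to Λ depends only on z|I₀, and has probability O(t^{−d}). Given z|I₀, Lemma 8(3) bounds the expected loss by

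$$3t^2+\sum_{r=1}^{d-5}3t^{r+2}\,t^{1-r}+N\,t^{5-d}=O(t^3).$$

Thus E[Λ] = O(st^{3−d}) = O(t^{d−3}) = o(N). Markov's inequality completes the proof. ∎

## 6. Proof of Theorem 2

A gate g *separates* kept tables x and y if g(A(x)) = 1 and g(B(y)) = 0. A *contact* of g is a site that is live for both tables and is an anchor of g for both players.

**Lemma 10.** Every separating gate has a contact.

*Proof.* Let W be the set of sites that fail to be both x-live and an Alice-anchor of g. Then W is not a clause. Otherwise it would contain a minimal clause, and an x-live member of that clause would be an anchor.

So some kept x′ with g(A(x′)) = 1 makes no site of W live. Thus every x′-live site is an x-live Alice-anchor. Choose y′ in the same way for Bob.

If there is no contact, then no site is live for both x′ and y′. There is then no conflict, so A(x′) ≤ B(y′) coordinatewise. This contradicts the monotonicity of g. ∎

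### Traces

The *stage* of a separating gate in a μ-block is the iteration of that block at which it first becomes 1 on A(x). In a ν-block, it is the iteration at which it first becomes 0 on B(y).

From every separating gate there is a *trace*: a path of separating gates, each reading the next, that ends at a conflict variable and has strictly decreasing stages within each block.

To see this, consider a μ-block. At an OR gate, choose a predecessor that became 1 earlier on A(x); all predecessors are 0 on B(y). At an AND gate, choose a predecessor that is 0 on B(y); all predecessors became 1 earlier on A(x). The argument for a ν-block is dual.

Write b_A and b_B for the broken arcs of x(z) and y(z). We use five kinds of *leg*.

| Leg | Start | Alice's type | Bob's type | Blocked arcs | Target |
|---|---|---|---|---|---|
| 1 | c_L | c₂ | c_L | b_B, first arc of C | c_S |
| 2 | c_S, or node h′ | c₂ | c_S | b_A, b_B | c_L |
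| 3 | c_L | c₂ | c_S | b_A, b_B, first arc of S | c₁ |
| 4 | c₁ | c₁ | c_S | b_A | c₂ |
| 5 | c₂ | c₂ | c_S | b_A, b_B | c_L |

**Lemma 11.** Suppose that g separates tables whose types are as in one row, and has an Alice-anchor site at the start. Then a trace from g contains a later gate with a contact on the target.

*Proof.* List the starting anchor, one contact for each gate of the trace, and finally the site that the conflict leaves.

The last site is an Alice-anchor of the final variable. Indeed, that variable can be 1 in A(x) only if the site is live, so the site alone is a minimal clause. By Lemma 9(1), consecutive sites in the list therefore share a position. By Lemma 5, the list ends at the tail of b_A or of b_B.

In every row, no site on a blocked arc is live for both tables. In every row, deleting the blocked arcs and the target also disconnects the start from both tails, even in the undirected skeleton. A sequence of overlapping sites cannot cross this cut without containing a site on a deleted arc. Hence some contact lies on the target.

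This contact is disjoint from the starting anchor. By Lemma 9(1), it belongs to a gate other than g. ∎

### Changing a table

Suppose that g has a contact on a checkpoint c. Suppose also that the player of c currently has type c̄ and height at most N/2.

The loss at (g,c) is a term of Λ, and so is less than N. We may therefore *switch at c*: replace that player's table by a table in 𝒯_g of type c, increasing the height by at most loss_{g,c}(z). The gate still separates the tables. Its anchors do not change, since they do not depend on the current tables.

### The walk

By Lemma 8(1), choose kept tables of types c₂ and c_S with heights at most 3. Such configurations exist, using states 0 and 2 for Alice, and states 1 and 3 for Bob.

The site h′ is live for both tables, so its output gate separates them. Alice owns h′, and is stuck there whenever it is not live for her table. Hence h′ is an Alice-anchor of this gate. Leg 2 takes us to a gate with a contact on c_L.

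Now proceed in *rounds*. Each round starts and ends at a gate with a contact on c_L, with tables of types c₂ and c_S.

- **If the starting gate is in a μ-block:** switch at c_L, follow leg 1, switch at c_S, and follow leg 2. Alice's table does not change.
- **If the starting gate is in a ν-block:** follow leg 3, switch at c₁, follow leg 4, switch at c₂, and follow leg 5. Bob's table does not change.

The walk never returns to a block that it has left. During all rounds that start in a given block, the table determining that block's stages stays fixed. Its stages therefore strictly decrease throughout those rounds. This has two consequences for every finite part of the walk.

1. Each gate starts at most one round.
2. Each pair (g,c) is used for at most two switches: at most one in the round that enters g's block, and at most one in all the rounds that start in that block.

By the second consequence, heights never exceed 3 + 2Λ ≤ N/2. Every switch is therefore possible, and the rounds continue forever. This contradicts the first consequence.

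Hence s > t^{2d−6}, which proves Theorem 2. ∎

## 7. Consequences for logic programs

### Proof of Theorem 1

Take the arena of Theorem 2. Use an input atom i_e for every edge and an output atom w_v for every vertex. Let [v] denote the literal ¬l_v if v is marked, and the atom w_v otherwise. The program P has the following rules, where e = (u,v):

$$\begin{aligned}
&l_v\leftarrow\neg w_v&&\text{for marked }v,\\
&w_u\leftarrow i_e\wedge[v]&&\text{for Bob's }u,\\
&w_u\leftarrow\bigwedge_{e\text{ leaving }u}a_e,\qquad a_e\leftarrow i_e,\qquad a_e\leftarrow[v]&&\text{for Alice's }u.
\end{aligned}$$

Its size is linear in that of the arena. Make i_e false when ξ_e = 1, and undefined otherwise.

Let Γ(X) be the least model of the reduct of the program by a set X of atoms. The atoms that are not false in WFS form the greatest fixed point of Γ² [3]. This set contains the undefined inputs. Also, l_v ∈ Γ(X) exactly when w_v ∉ X. So the vertices v for which w_v is not false form the set

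$$\nu Z.\,\mu Y.\ \operatorname{Pre}\big((Y\setminus V_*)\cup(Z\cap V_*)\big).\tag{5}$$

Here V_* is the set of marked vertices. The set Pre(X) consists of Bob's vertices with some present edge into X, and Alice's vertices with all present edges into X. Formula (5) is the standard expression for Bob's winning region. Thus w_v is false exactly when Alice wins from v.

Next, convert any schedule into a circuit. Maintain two gates for each atom, saying that it is currently true or currently false. Negation exchanges the two. For the input i_e, they are 0 and ξ_e.

Propagate(H) is a monotone least-fixed-point computation on new copies of these gates, so it is one μ-block. Unfound(H) is the ν-block

$$u_a=\bigwedge_{\text{rules for }a}\Big(\text{body is false}\ \vee\bigvee_{b\in H\text{ positive in the body}}u_b\Big),\qquad a\in H,$$

followed by an OR of u_a with the previous falsity gate of a. Each block has size linear in the cost of its operation. Theorem 2 now gives the main bound, with constant factors absorbed by decreasing ε.

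For (a), recall from [1] that a *certain* predicate cannot depend on an *uncertain* one. The inputs are uncertain, so certain atoms are constants and can be replaced by their values. For each atom a of a predicate declared not complete, add the rule a ← a, which blocks the inference of falsity. Founded semantics is then a single Propagate, as is Fitting semantics.

For (b), apply Propagate and then Unfound to each stratum in order. This has linear total cost. Part (c) is immediate. ∎

### The matching upper bounds

These are standard. Alternating the two operations O(n) times computes WFS at cost O(nm).

For the translation, make copies a⁰,…,aⁿ of each non-input atom, and identify a with aⁿ. For each rule with head a and each 0 ≤ j < n, include a copy with head a^{j+1}. In its body, replace each positive non-input atom b by b^j, and each negated non-input atom ¬b by ¬bⁿ. The size is O(nm).

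The copies perform the n iterations that compute Γ, so WFS is unchanged on the original atoms. Positive dependencies are now acyclic. If an unfounded set with respect to the Fitting model contained a non-false atom, a lowest such atom would have only false rule bodies, which is impossible. Fitting semantics therefore equals WFS for the new program. So does founded semantics with all predicates uncertain and complete [1].

### Proof of Corollary 3

In P, delete the rules for l_v, and replace each literal ¬l_v by a new input j_v. The resulting program P₀ has no negation.

Make j_v false for v ∈ Z, and undefined otherwise. Let Φ(ξ,Z) be the set of vertices whose outputs are false in P₀. One Unfound computes Φ, so one ν-block of linear size computes it. By (5), Alice's winning region is μZ.Φ(ξ,Z).

Suppose that a circuit with only μ-blocks computes Φ, and feed its outputs back into its inputs Z. Nested least fixed points equal the simultaneous least fixed point, so the result is a single μ-block computing the winning region. By Theorem 2, it has at least m^{2−ε} gates.

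Both acyclic monotone circuits and founded programs without closed predicates give circuits with only μ-blocks. This proves the claim about P₀, and separates one ν-block from acyclic circuits. Exchanging AND with OR gives the same separation for one μ-block. ∎
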